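# A short proof that the entropy of eggbeaters persists in Hofer's metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chor and Meiwes proved that a closed surface of genus at least two carries eggbeater maps of arbitrarily large Hofer norm $M$ such that every Hamiltonian diffeomorphism within distance $\delta M$ has topological entropy and homotopical orbit growth at least $\log(cM^2)$. Their proof uses the forcing theory of Le Calvez and Tal and a refinement of Turaev's cobracket. We replace both by a comparison of winding numbers in the plane. The argument extends to every word in the two eggbeater shears, which answers a question of theirs.

## 1. Introduction

Let $\Sigma$ be a closed surface of genus at least $2$ with an area form $\omega$. Write $d$ and $\|\cdot\|$ for Hofer's metric and norm on $\mathrm{Ham}(\Sigma,\omega)$.

If a homeomorphism $f$ of $\Sigma$ is isotopic to the identity, each fixed point traces a loop during the isotopy, called its *trajectory*. The free homotopy class of this loop is the *class* of the fixed point. It does not depend on the isotopy, because $\pi_1\Sigma$ has trivial centre. Let $N(f)$ be the number of classes that occur, and put
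$$\mathrm H^\infty(f)=\limsup_{p\to\infty}\tfrac1p\log N(f^p).$$
Counting all periods up to $p$, as in [CM], gives the same rate.

Eggbeaters are words in two Hamiltonian shear flows $V_t$ and $H_t$, recalled in §2. We give a new proof of the main theorem of [CM], which is stated there along a sequence of values of $k$.

**Theorem A** (Chor–Meiwes [CM, Theorem 1.4]). *Let $\phi_k=H_k\circ V_k$ and $M_k=\|\phi_k\|$. Then $M_k\to\infty$, and there are $\delta,c>0$ such that, for all large $k$, every $\psi\in\mathrm{Ham}(\Sigma,\omega)$ with $d(\psi,\phi_k)<\delta M_k$ satisfies*
$$h_{\rm top}(\psi)\ \ge\ \mathrm H^\infty(\psi)\ \ge\ \log(cM_k^2).$$

### Previous work

As far as I know, the proof in [CM] is the only earlier one. It has two parts.

First, Floer homology gives $\psi$ a fixed point in a complicated class. This uses action estimates of Polterovich and Shelukhin [PS], extended to genus $2$ and $3$ by Chor [Ch] using combinatorial group theory.

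Second, this fixed point forces many periodic orbits. This is the main work of [CM]. It uses maximal isotopies, Le Calvez's transverse foliations, the forcing theory of [LT], an analysis of lifts of transverse loops, and a refined Turaev cobracket, which is then computed for the relevant classes.

Several related results are known, but none gives Theorem A. Dowdall [Do] bounds the entropy of point-pushing maps by Thurston–Nielsen theory, with a smaller coefficient in front of the logarithm. Guihéneuf and Militon [GM] obtain rotational horseshoes, again by forcing theory. Alves and Meiwes [AM] prove that entropy is Hofer lower semicontinuous. Large Hofer balls of large entropy were recently found on the torus [Gr] and on the sphere [PS2, §8.2].

### What is new

The whole second part is replaced by Proposition 2. It says that a fixed point of class $a^mb^m\cdots a^mb^m$ forces fixed points whose classes have smaller exponents. We prove it in a planar covering surface, which also removes all case distinctions on the genus. The first part follows the idea of [PS], and we carry out the short computation in full.

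Besides elementary surface topology, the proof of Theorem A uses three general facts:

- the Brouwer degree is homotopy invariant;
- evaluation at a point, $\mathrm{Homeo}(\Sigma)\to\Sigma$, is a fibre bundle [FM, §4.2];
- filtered Floer homology has continuation maps, as recalled in §4.

The general forcing theorems [CM, Theorems 1.1–1.3] are neither used nor reproved. Section 6, which is not needed for Theorem A, extends the result to all words in $V$ and $H$.

Some ingredients are classical. Continuing fixed points of nonzero index through an isotopy is the method of Nielsen theory [Ji, AF]. Separating fixed points by linking numbers goes back to Matsuoka [Ma]. Covers associated with subgroups are used for related purposes in [GM].

## 2. Eggbeaters and their fixed points

Fix $L>4$. Take two annuli
$$C_V=[-1,1]\times\mathbb R/L\mathbb Z,\qquad C_H=\mathbb R/L\mathbb Z\times[-1,1],$$
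both with coordinates $(x,y)$. Glue them by the identity along the square $S=[-1,1]^2$, and also along a second square half-way round, so that their union $C$ looks like two overlapping rings in the plane. Thus $C$ is a sphere with four holes.

A *profile* is a continuous even function $u\ge0$ on $[-1,1]$ with $u(\pm1)=0$. It defines two flows on $C$,
$$V_t(x,y)=(x,\,y+tu(x))\ \text{ on }C_V,\qquad H_t(x,y)=(x+tu(y),\,y)\ \text{ on }C_H,$$
each equal to the identity on the rest of $C$.

For eggbeaters [CM, §7], $u$ is obtained from the tent $1-|s|$ by a slight smoothing near $0$ and $\pm1$, and it vanishes near $\pm1$. In particular $u(s)=1-|s|$ for $\frac13\le|s|\le\frac23$, while $u>\frac23$ for smaller $|s|$ and $u<\frac13$ for larger $|s|$.

The surface $C$ is embedded $\pi_1$-injectively in $\Sigma$, with $\omega|_C$ a constant multiple of $dx\wedge dy$. Rescaling $\omega$ only rescales $d$, so we take this constant to be $1$. The two flows are extended to autonomous Hamiltonian flows on $\Sigma$: by the identity in genus at least $4$, and with shears on auxiliary annuli in genus $2$ and $3$. Our lower bounds hold for any such embedding and any Hamiltonian extension.

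### The classes

Let $z$ be the centre of $S$. Let $a$ and $b$ be the core circles of $C_V$ and $C_H$, based at $z$ and oriented by the flows. For a sequence $n=(n_1,\dots,n_q)$ of nonzero integers of even length, put
$$w(n)=a^{n_1}b^{n_2}\cdots a^{n_{q-1}}b^{n_q}.$$
A *shift* of $n$ means a cyclic shift by an even number of places.

Collapse $C$ onto the graph $a\cup b$, shrinking each square to a vertex. A nontrivial free homotopy class in a graph contains a unique reduced edge loop, up to starting point. The loop $w(n)$ is reduced, and it switches between $a$ and $b$ exactly $q$ times, always at $z$. So its class in $C$ determines $n$ up to shift. It is not homotopic in $C$ to a power of a boundary circle, since the boundary circles switch at both vertices.

### The planar cover

Let $\widehat\Sigma\to\Sigma$ be the covering corresponding to the subgroup $\pi_1C$. It contains a copy of $C$, still denoted $C$, which carries its fundamental group. Hence $\widehat\Sigma$ is $C$ with a half-open annulus attached along each boundary circle. **We regard $\widehat\Sigma$ as an open subset of $\mathbb R^2$.** Isotopies of $\Sigma$ starting at the identity lift to $\widehat\Sigma$, and hats denote these lifts.

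**(a)** *Every loop of class $w(n)$ in $\widehat\Sigma$ meets $C$.* Otherwise it lies in an attached annulus and is homotopic to a power of a boundary circle.

**(b)** *The class of $w(n)$ in $\Sigma$ determines $n$ up to shift.* A homotopy from $w(n)$ to $w(n')$ lifts to a homotopy from $w(n)$ to some lift of $w(n')$. By (a) this lift meets $C$, so it is the loop $w(n')$ in $C$ itself. Now retract $\widehat\Sigma$ onto $C$.

The next lemma is a form of the orbit computation in [PS].

**Lemma 1.** *Let $u$ be any profile, extend its two flows to flows on $\Sigma$, and let $\Phi=H_{t_q}\circ V_{t_{q-1}}\circ\dots\circ H_{t_2}\circ V_{t_1}$. The fixed points of class $w(n)$, both for $\Phi$ on $\Sigma$ and for $\widehat\Phi$ on $\widehat\Sigma$, are the points $(s_1,s_0)\in S$ given by solutions $s\in[-1,1]^{\mathbb Z/q}$ of*
$$s_{j+1}-s_{j-1}=t_j\,u(s_j)-Ln'_j\qquad(j\in\mathbb Z/q),\tag{1}$$
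*where $n'$ is a shift of $n$. The trajectory has $q$ legs, joining the points*
$$P_0=(s_1,s_0),\quad P_1=(s_1,s_2),\quad P_2=(s_3,s_2),\quad\dots,\quad P_q=P_0$$
*of $S$. The $j$-th leg makes $n'_j$ turns along the circle $x=s_j$ ($j$ odd) or $y=s_j$ ($j$ even).*

*Proof.* A trajectory of class $w(n)$ in $\Sigma$ lifts to one of class $w(n)$ in $\widehat\Sigma$. By (a) the latter meets the invariant set $C$, so it lies in $C$.

Collapse it to $a\cup b$. Each leg becomes a path in one of the two circles, and cancelling backtracks never increases the number of switches. Since $w(n)$ has $q$ switches, none of the $q$ legs collapses to a point. So the legs lie alternately in $C_V$ and $C_H$, and they meet in the squares.

Each leg is monotone, so the collapsed loop is already reduced. It therefore equals $w(n')$ for a shift $n'$. Thus the $j$-th leg starts and ends in $S$ and makes $n'_j$ turns, which is equation (1). The converse is immediate. ∎

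Since $u\ge0$ and $L>2$, equation (1) can only hold if each $n'_j$ has the sign of $t_j$.

## 3. Exponents can be lowered

**Proposition 2.** *Let $m\ge3$ and $m_1,\dots,m_q\in\{m,-m\}$, with $q$ even. Let $f$ be a homeomorphism of $\Sigma$, isotopic to the identity, with a fixed point of class $w(m_1,\dots,m_q)$. Then $f$ has a fixed point of class $w(n_1,\dots,n_q)$ whenever each $n_j$ has the sign of $m_j$ and $1\le|n_j|\le m-2$.*

Theorem A needs only positive exponents. We find the required fixed points for a model map and then deform the model to $f$. The indices in the class $w(n)$ cancel, so we keep only the fixed points that link the given one the most.

*Proof.* **Step 1: the model.** In this proof, use the tent profile $u(s)=1-|s|$ and extend the flows by the identity outside $C$. Put
$$g=H_{Lm_q}\circ\dots\circ H_{Lm_2}\circ V_{Lm_1}.$$
The centre $z$ makes exactly $m_j$ turns in the $j$-th leg, so it is a fixed point of class $w(m_1,\dots,m_q)$.

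For the class $w(n)$, equation (1) reads
$$|s_j|=1-\frac{n'_j}{m_j}-\frac{s_{j+1}-s_{j-1}}{Lm_j}=:R_j(s).$$
Only the shifts $n'$ with $n'_j/m_j>0$ for all $j$ matter, and $n$ is one of them. For such a shift, $0<R_j<1$ on the cube $[-1,1]^q$, because the last fraction has absolute value less than $1/(2m)$.

For each sign vector $\varepsilon\in\{\pm1\}^q$, the map $s\mapsto(\varepsilon_jR_j(s))_j$ is a contraction of the cube in the maximum norm. Hence there is exactly one solution for each pair $(n',\varepsilon)$, and it satisfies $0<\varepsilon_js_j<1$.

Near the corresponding fixed point, $g$ is affine. Its linear part is a product of shears of slopes $-Lm_j\varepsilon_j$, so it depends only on $\varepsilon$. The fixed point is isolated, since nearby fixed points have the same class and there are only finitely many of those. An isolated fixed point of an affine map is nondegenerate. So *its index is $\pm1$ and depends only on $\varepsilon$*.

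**Step 2: linking numbers.** For a fixed point $P\ne z$ of $\widehat g$, let $\ell(P)$ be the winding number about $0$ of the loop $P(t)-z(t)$. Here $P(t)$ and $z(t)$ are the two trajectories in $\widehat\Sigma\subset\mathbb R^2$. We compute $\ell$ for the points of Step 1.

During the $j$-th leg, the two points move on disjoint parallel circles of one annulus. These are nested Jordan curves in the plane, with a common orientation $o_j=\pm1$ that depends only on the annulus. The sign $\varepsilon_j$ decides which curve is the inner one.

As the circles are disjoint, we may rearrange the motion without changing $\ell$. First $z$ makes its $m_j$ turns. Then $P$ makes $n'_j$ full turns. Finally $P$ moves along the segment $[P_{j-1},P_j]\subset S$. A full turn on the outer curve contributes $o_j$, and a full turn on the inner curve contributes $0$. Therefore
$$\ell(P)=W+\sum_{j=1}^q o_j\cdot\begin{cases}m_j&\text{if $P$ is on the inner curve in leg $j$,}\\ n'_j&\text{if $P$ is on the outer curve in leg $j$,}\end{cases}\tag{2}$$
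where $W$ is the winding number about $z$ of the polygon $P_0P_1\cdots P_q$ in $S$.

The $j$-th side of this polygon lies on the line $x=s_j$ or $y=s_j$. So $W$ is defined for every $s$ with nonzero entries, and it depends only on their signs. Reversing the sign of one $s_j$ changes the polygon by the boundary of a rectangle, and so changes $W$ by at most $1$.

On the other hand, $m_j-n'_j$ has the sign of $m_j$ and absolute value at least $2$. Let $\varepsilon_j^*$ be the sign that puts $P$ on the inner curve if $o_jm_j>0$, and on the outer curve otherwise. By (2), changing $\varepsilon_j$ from $-\varepsilon_j^*$ to $\varepsilon^*_j$, with $n'$ and the other signs fixed, strictly increases $\ell$.

Let $\ell^*$ be the largest linking number among the fixed points of class $w(n)$. All points attaining it have sign vector $\varepsilon^*$, so they have the same index. Thus *the fixed points of $\widehat g$ with class $w(n)$ and linking number $\ell^*$ have nonzero total index*.

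**Step 3: deformation.** Conjugate $f$ by a homeomorphism, isotopic to the identity, that pushes the given fixed point to $z$ along a suitable path. This does not change the classes of fixed points. We may then assume that $f(z)=z$ and that the trajectories of $z$ for $f$ and for $g$ are homotopic as based loops.

Consider the path of homeomorphisms from $g$ through the identity to $f$. Evaluation at $z$ sends it to a null-homotopic loop. Since evaluation is a fibre bundle, there is a path $(f_\tau)_{\tau\in[0,1]}$ with
$$f_0=g,\qquad f_1=f,\qquad f_\tau(z)=z.$$
Join the identity to $f_\tau$ by the isotopy of $g$ followed by this path, and lift to $\widehat\Sigma$. Then $z$ is a fixed point of every $\widehat f_\tau$, of class $w(m_1,\dots,m_q)\neq w(n)$.

On the closed set
$$Y=\{(\tau,P)\in[0,1]\times\widehat\Sigma:\ \widehat f_\tau(P)=P\}$$
the class of $P$ is locally constant. Where the class is $w(n)$ we have $P\ne z$, so the linking number with $z$ is defined and locally constant there. Hence the set $X\subset Y$ of points with class $w(n)$ and linking number $\ell^*$ is open and closed in $Y$.

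The set $X$ is also compact. Indeed, by (a) all its trajectories meet $C$, so their starting points lie in the compact set swept out by $C$ under the inverse isotopies.

The index of the slice $X_\tau$ is the Brouwer degree of $P\mapsto P-\widehat f_\tau(P)$ on a small neighbourhood of $X_\tau$. By homotopy invariance of the degree, the slices of a compact, relatively open subset of $Y$ all have the same index (see [Ji, Chapter I, §3]). The index of $X_0$ is nonzero by Step 2, so $X_1\ne\emptyset$. Projecting to $\Sigma$ gives the required fixed point. ∎

## 4. One fixed point persists

We recall the standard facts about Floer homology that we need [PS, §2]. Fix a noncontractible reference loop, of class $\alpha$. For a Hamiltonian $F$, with the convention $\iota_{X_F}\omega=-dF$, the action of a loop $\gamma$ of class $\alpha$ is
$$\mathcal A_F(\gamma)=\int_0^1F_t(\gamma(t))\,dt-\int_{\bar\gamma}\omega ,$$
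where $\bar\gamma$ is a cylinder from the reference loop to $\gamma$. This is well defined because every map $T^2\to\Sigma$ has degree zero.

Suppose the $1$-periodic orbits of class $\alpha$ are nondegenerate, and let $I$ be an interval whose endpoints are not their actions. Then $HF^I(F)$ is the homology of a $\mathbb Z_2$-complex generated by those orbits with action in $I$. If $\int_0^1\max|F_t-F'_t|\,dt<\eta$, then the natural map $HF^I(F)\to HF^{I+2\eta}(F)$ factors through $HF^{I+\eta}(F')$, whenever these groups are defined.

**Lemma 3** (standard). *Let $F$ generate $\phi$. Suppose its orbits of class $\alpha$ are nondegenerate, and one of them has action $A$ differing by at least $D>0$ from the action of every other. Then every $\psi$ with $d(\psi,\phi)<D/4$ has a fixed point of class $\alpha$.*

*Proof.* Put $\eta=D/4$. Compose the flow of $F$ with a path of Hofer length less than $\eta$ from the identity to $\phi^{-1}\psi$. This gives a Hamiltonian $F'$ generating $\psi$ with $\int\max|F_t-F'_t|\,dt<\eta$.

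For $I=(A-3\eta,A+\eta)$, the natural map $HF^I(F)\to HF^{I+2\eta}(F)$ is the identity of $\mathbb Z_2$. If $F'$ had no orbit of class $\alpha$, this map would factor through zero. ∎

We now return to the smooth profile. Put
$$h(s)=\int_0^su,\qquad \Delta=\int_{-1/2}^{1/2}\big(u-\tfrac12\big)>0 .$$

**Lemma 4.** *Let $k\ge12L$ and $m=\lfloor k/(2L)\rfloor$. Every $\psi$ with $d(\psi,\phi_k)<\Delta k/4$ has a fixed point of class $a^mb^m$.*

*Proof.* Put $\theta=Lm/k\in(\frac13,\frac12]$ and $r=1-\theta$. For $q=2$ the left side of (1) vanishes. So the fixed points of $\phi_k$ of class $a^mb^m$ are the solutions in $S$ of $u(x)=u(y)=\theta$, namely the four points $(\pm r,\pm r)$. At these points $d\phi_k$ has determinant $1$ and trace $2\pm k^2$, so they are nondegenerate.

Up to constants, the Hamiltonian of $V_t$ is $h(x)$ on $C_V$, and that of $H_t$ is $-h(y)$ on $C_H$. Generate $\phi_k$ by running the two flows one after the other, and take $a^mb^m$ as the reference loop. Sliding the starting point linearly from $z$ to $(x,y)$ sweeps out a cylinder of area $Lmx-Lmy$. So the fixed point $(x,y)$ has action
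$$G(x)-G(y),\qquad\text{where}\quad G(s)=kh(s)-Lms=k\int_0^s(u-\theta).$$
Since $G$ is odd, the four actions are $2G(r),\,0,\,0,\,-2G(r)$. Moreover $2G(r)=k\int_{-r}^r(u-\theta)\ge\Delta k$. Apply Lemma 3. ∎

## 5. Proof of Theorem A

Let $k$, $m$ and $\psi$ be as in Lemma 4. For every $p\ge1$, the map $\psi^p$ has a fixed point of class $(a^mb^m)^p$. By Proposition 2, it has a fixed point of class $w(n)$ for every $n\in\{1,\dots,m-2\}^{2p}$. By (b), at most $p$ of these sequences give the same class. Thus $N(\psi^p)\ge(m-2)^{2p}/p$, and
$$\mathrm H^\infty(\psi)\ \ge\ 2\log(m-2)\ \ge\ 2\log\frac{k}{4L}.\tag{3}$$

The inequality $h_{\rm top}\ge \mathrm H^\infty$ is Ivanov's argument [Iv]. Choose $\rho>0$ so that the paths of any two $\rho$-close points under the isotopy stay closer than the injectivity radius. Two fixed points of $\psi^p$ whose orbits stay $\rho$-close then have the same class. So there is a $(p,\rho)$-separated set with $N(\psi^p)$ points, and $\rho$ does not depend on $p$.

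Finally, the identity has no fixed point of class $a^mb^m$, so Lemma 4 gives $M_k\ge\Delta k/4$. Also $M_k\le Bk$, where $B$ is the sum of the oscillations of the Hamiltonians of $V_t$ and $H_t$. By (3), the theorem holds for all $k\ge 12L$ with
$$\delta=\frac{\Delta}{4B},\qquad c=\frac1{(4LB)^2}.\qquad∎$$

## 6. Longer words

Chor and Meiwes deduce that $H_k\circ V_k$ minimizes entropy on its Hofer ball up to a bounded error [CM, Corollary 1.5]. They then ask whether this holds for most elements of the free group that [AG+] embeds in the asymptotic cone of $\mathrm{Ham}(\Sigma,\omega)$. We show that it holds for all of them.

The statement is invariant under conjugation. It is trivial for a power of one shear, which has zero entropy. Every other word is conjugate to one of the following form.

**Theorem B.** *Let $e_1,\dots,e_q$ be nonzero integers, with $q\ge2$ even, and let $\Phi_k=H_{ke_q}\circ\dots\circ H_{ke_2}\circ V_{ke_1}$. There are $\delta,K>0$ such that, for all large $k$, every $\psi$ with $d(\psi,\Phi_k)<\delta\|\Phi_k\|$ satisfies*
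$$h_{\rm top}(\psi)\ \ge\ \mathrm H^\infty(\psi)\ \ge\ q\log k-K\ \ge\ h_{\rm top}(\Phi_k)-2K .$$

*Proof.* For $0<\lambda<h(1)$, consider the odd function $G_\lambda(s)=h(s)-\lambda s$ on $[-1,1]$. Its maximum is attained only in the interior, since $G_\lambda(-1)<0$ and $G_\lambda'(1)<0$.

For almost every $\lambda$, the function $G_\lambda$ is Morse, by Sard's theorem. For almost every $\lambda$ it also has a single maximum point: $\max G_\lambda$ is convex in $\lambda$, and wherever it is differentiable, its derivative is minus any maximum point. Choose $\theta$ so that all the numbers $\lambda_j=\theta/|e_j|$ have both properties. Put $m=\lfloor\theta k/L\rfloor$ and $m_j=m\operatorname{sign}e_j$.

Apply Lemma 1 to $\Phi_k$ and the class $w(m_1,\dots,m_q)$. The sign condition after that lemma forces $n'=(m_1,\dots,m_q)$. After division by $ke_j$, equation (1) becomes
$$G'_{\lambda_j}(s_j)=O(1/k),$$
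where the right side is affine in $s$ with coefficients $O(1/k)$. By the implicit function theorem and compactness, for large $k$ there is exactly one solution near each tuple of critical points of the $G_{\lambda_j}$, and there are no others. These solutions converge to the tuples as $k\to\infty$.

The corresponding fixed points are nondegenerate. Indeed, the linearized equation $\xi_{j+1}-\xi_{j-1}=ke_ju'(s_j)\xi_j$ has no nonzero solution, as one sees by taking $|\xi_j|$ maximal.

Compute the actions as in Lemma 4, scaling $s$ linearly to $0$. The polygon $P_0\cdots P_q$ contributes a bounded area, so
$$\mathcal A=k\sum_{j=1}^q(-1)^{j+1}e_j\,G_{\lambda_j}(s_j)+O(1).$$
Each $G_{\lambda_j}$ has a single maximum point and, being odd, a single minimum point. So the sum has a unique maximum among the finitely many tuples. Hence one action exceeds all the others by at least $\Delta'k$, for some $\Delta'>0$ and all large $k$.

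By Lemma 3, every $\psi$ with $d(\psi,\Phi_k)<\Delta'k/4$ has a fixed point of class $w(m_1,\dots,m_q)$. Since $\|\Phi_k\|=O(k)$, this covers a ball of radius $\delta\|\Phi_k\|$. Applying Proposition 2 to $\psi^p$ as in §5 gives
$$\mathrm H^\infty(\psi)\ge q\log(m-2)=q\log k+O(1).$$

For the last inequality, the eggbeater flows are shears on annuli, so $\max\|d\Phi_k\|=O(k^q)$. An area-preserving surface diffeomorphism has at most one positive Lyapunov exponent. Ruelle's inequality [Ru] bounds metric entropy by the integral of the sum of the positive exponents. With the variational principle, this gives
$$h_{\rm top}(\Phi_k)\le\log\max\|d\Phi_k\|\le q\log k+O(1).\qquad∎$$
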